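\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\lcm}{lcm}

\title{Lehmer's conjecture for Alexander polynomials of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove Lehmer's conjecture for two-bridge knots. The Alexander polynomial of a $(2,N)$ torus knot has Mahler measure $1$, and that of every other two-bridge knot has Mahler measure greater than $5^{1/8}=1.2228\ldots$.
\end{abstract}

\section{Introduction}

The \emph{Mahler measure} of a nonzero polynomial $f(t)=c\prod_i(t-\alpha_i)\in\Z[t]$ is
\[ M(f):=|c|\prod_i\max(1,|\alpha_i|). \]
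Lehmer \cite{Lehmer} asked whether its values can approach $1$ from above. The smallest known value greater than $1$ is $\lambda_0=1.17628\ldots$, attained by
\[ L(t)=t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1, \]
and \emph{Lehmer's conjecture}, in its strong form, states that $M(f)=1$ or $M(f)\ge\lambda_0$. The general lower bound of Dobrowolski \cite{Dob} tends to $1$ as the degree grows.

Since $L(-t)$ is the Alexander polynomial of the $(-2,3,7)$ pretzel knot, the conjecture has been much studied for Alexander polynomials $\Delta_K$ of knots and links; see \cite[Problem 5.12]{Kirby} and \cite{SW1,SW2}. Hironaka proved it for a family of pretzel links \cite{Hi1} and, using a theorem of McMullen \cite{McM}, for Coxeter links \cite{Hi2}. These are plumbings of Hopf bands of a single sign. Hironaka and Liechti \cite{HL} obtained a lower bound for plumbings in which the signs alternate. For arbitrary plumbings along trees the problem is as hard as the general one, because every Alexander polynomial is realised by an arborescent link \cite{Sto}. We settle it for the two-bridge knots, where the tree is a path and the twisting of the bands is unrestricted.

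\begin{theorem}\label{main}
Let $K$ be a two-bridge knot. If $K$ is a $(2,N)$ torus knot then $M(\Delta_K)=1$. Otherwise
\[ M(\Delta_K)>5^{1/8}=1.2228\ldots>\lambda_0. \]
Further, for each $\varepsilon>0$ only finitely many two-bridge knots satisfy $1<M(\Delta_K)<5^{1/6}-\varepsilon$, where $5^{1/6}=1.3076\ldots$.
\end{theorem}

Only fibred knots present any difficulty, and for these $\Delta_K$ has odd coefficients. Borwein, Dobrowolski and Mossinghoff \cite{BDM} solved Lehmer's problem for polynomials with odd coefficients \emph{and no cyclotomic factor}. If cyclotomic factors are allowed, their method and its refinement by Dubickas and Mossinghoff \cite{DM} bound $\log M(f)$ below by a multiple of the proportion of roots that are not roots of unity. For general polynomials with odd coefficients that proportion can be arbitrarily small, and no uniform bound results. Cyclotomic factors do occur for two-bridge knots, and they can account for a third of the degree in arbitrarily large genus. The main work of this paper is to limit them.

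\begin{theorem}\label{roots}
Let $K$ be a fibred two-bridge knot of genus $g$, other than a torus knot. Then $\Delta_K$ has $2g$ distinct roots, and at most $g-1$ of them are roots of unity.
\end{theorem}

Equality is attained for $g=7$. Theorem \ref{main} also has a matrix form (Corollary \ref{matrices}), giving a family of nonsymmetric matrices that satisfies the bound proved by McKee and Smyth \cite{McSm} for integer symmetric matrices.

Section 2 recalls what we need about two-bridge knots and Hecke groups. We then reduce the problem to counting roots of unity (Section 3), determine the cyclotomic factors of $\Delta_K$ by a word problem in a free product (Section 4), and carry out the count (Section 5). Section 6 completes the proofs of Theorems \ref{main} and \ref{roots} and gives some consequences.

\section{Two-bridge Knots and Hecke Groups}

\emph{In what follows $n=2g\ge2$ is even and $N=n+1$. We write $\Phi_d$ for the $d$th cyclotomic polynomial, $\varphi$ for Euler's function, and $p$ for a prime.}

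\subsection{Two-bridge Knots}

We use the following standard description; see \cite[Chapter 12]{BZ} or \cite[Section 3]{LM}. Every two-bridge knot $K$ of genus $g$ is given by an even continued fraction
\[ 2k_1-\cfrac{1}{2k_2-\cfrac{1}{\ddots-\cfrac{1}{2k_n}}} \]
with nonzero integers $k_1,\ldots,k_n$. It has a tridiagonal Seifert matrix $V$ with $V_{ii}=k_i$, in which one of each pair $V_{i,i+1},V_{i+1,i}$ is $\pm1$ and the other is $0$. The knot is fibred exactly when every $k_i$ is $\pm1$. If the $k_i$ are all $1$, or all $-1$, it is a $(2,N)$ torus knot.

We normalise $\Delta_K(t)=\det(V-tV^T)$ and work with
\[ P(t):=\Delta_K(-t)=\det(V+tV^T). \]
The substitution changes neither the Mahler measure nor the number of roots that are roots of unity. Expanding the determinant shows that $P=P_n$, where
\begin{equation}\label{rec}
P_{-1}=0,\qquad P_0=1,\qquad P_i=k_i(1+t)P_{i-1}-tP_{i-2}.
\end{equation}
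In particular $P$ has degree $n$ and leading coefficient $k_1\cdots k_n$.

We call a sequence $(k_1,\ldots,k_n)\in\{\pm1\}^n$ a \emph{signed path}, and describe it as \emph{mixed} if both signs occur.

\subsection{Hecke Groups}

For an integer $d\ge3$, the \emph{Hecke group} $G_d\subset\mathrm{PSL}_2(\R)$ is generated by
\[ S(y)=-1/y,\qquad T(y)=y+2\cos(\pi/d). \]
The structure of these groups is classical (see \cite{Hecke,BK}).

\begin{theorem}[Hecke]\label{hecke}
The elements $S$ and $TS$ have orders $2$ and $d$, and $G_d$ is the free product $\langle S\rangle*\langle TS\rangle$. The stabiliser of $\infty$ in $G_d$ is $\langle T\rangle$.
\end{theorem}

Put $a=TS$ and $b=T^{-1}S$, so that
\begin{equation}\label{ab}
a(y)=2\cos(\pi/d)-1/y,\qquad b(y)=-2\cos(\pi/d)-1/y.
\end{equation}

\begin{corollary}\label{stab}
The elements $a,b$ have order $d$ and generate the free product $H_d=\langle a\rangle*\langle b\rangle$. The stabiliser of $\infty$ in $H_d$ is $\langle ab^{-1}\rangle$.
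\end{corollary}

\begin{proof}
We have $b=Sa^{-1}S$. So a nonempty alternating product of nontrivial powers of $a$ and $b$ is a reduced word in $\langle S\rangle*\langle a\rangle$, and is not the identity. The homomorphism $G_d\to\Z/2\Z$ with $S\mapsto1$ and $a\mapsto0$ vanishes on $H_d$ but not on $T=aS$. As $T^2=ab^{-1}$, we get $H_d\cap\langle T\rangle=\langle ab^{-1}\rangle$.
\end{proof}

\section{Reduction to Counting Roots of Unity}

\begin{proposition}\label{nonmonic}
If $|k_i|\ge2$ for some $i$, then $M(P)\ge2$.
\end{proposition}

\begin{proof}
The leading coefficient of $P$ has modulus at least $2$.
\end{proof}

It therefore suffices to consider signed paths. The next congruence is a case of one due to Murasugi \cite{Mur}; see also \cite{KP}.

\begin{lemma}\label{cong}
For any signed path, $(t-1)P(t)\equiv t^N-1\pmod 2$. The roots of $(t-1)P(t)$ are distinct, and $P(\pm1)\ne0$.
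\end{lemma}

\begin{proof}
Induction in \eqref{rec} gives $P_i\equiv1+t+\cdots+t^i\pmod2$. Since $N$ is odd, $t^N-1$ is separable modulo $2$, so $(t-1)P$ has odd discriminant. Also $P(\pm1)\equiv N\equiv1\pmod2$.
\end{proof}

Let $X$ be the set of roots of unity at which $(t-1)P(t)$ vanishes. The following estimate is that of \cite{BDM}, applied to the noncyclotomic part of $P$ as in \cite{DM}. We include the proof, which uses the auxiliary polynomial of \cite{BDM}.

\begin{proposition}\label{height}
For any signed path, $M(P)\ge5^{(N-|X|)/(4N)}$.
\end{proposition}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_m$ be the roots of $P$ that are not roots of unity. They form a Galois-stable set of algebraic integers, and $m=N-|X|$ by Lemma \ref{cong}. Write $(t-1)P=t^N-1+2h$ with $h\in\Z[t]$. Then $\alpha_i^N=1-2h(\alpha_i)$, so
\[ w_i:=\alpha_i^{2N}=1+4\eta_i \]
for an algebraic integer $\eta_i$. Let $F(y)=(1-y)^4(1+y)$. We have $F(w_i)=2^9\eta_i^4(1+2\eta_i)$, and this is nonzero because $w_i\ne\pm1$. Hence $\prod_iF(w_i)$ is a nonzero rational integer divisible by $2^{9m}$.

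For $y=e^{2i\theta}$ we have $|F(y)|=32\sin^4\theta\,|\cos\theta|$, which has maximum $2^95^{-5/2}$, at $\sin^2\theta=4/5$. The maximum principle and the identity $y^5F(1/y)=F(y)$ now give
\[ |F(y)|\le2^95^{-5/2}\max(1,|y|)^5 \]
for all complex $y$. Therefore
\[ 2^{9m}\le\prod_i|F(w_i)|\le2^{9m}\,5^{-5m/2}M(P)^{10N}, \]
as required.
\end{proof}

Our task is thus to bound $|X|$ for mixed signed paths.

\section{Cyclotomic Factors of Signed Paths}

For a signed path, let $\A$ be the set of all $d$ such that $\Phi_d$ divides $P$. By Lemma \ref{cong} every $d\in\A$ is at least $3$, and
\[ |X|=1+\sum_{d\in\A}\varphi(d). \]
The aim of this section is to show that the elements of $\A$, apart from small ones, all divide one proper divisor of $N$.

\begin{proposition}\label{structure}
Suppose that the signed path is mixed and $\A\ne\emptyset$. Then every element of $\A$ is a proper divisor of $N$. Put $d_0=\max\A$ and $q=N/d_0$. There is a proper divisor $D$ of $N$, with $d_0\mid D$, such that each $d\in\A$ satisfies
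\[ d\mid D\qquad\text{or}\qquad\gcd(d,d_0)\le2q. \]
In the second case $d\le2q^2$.
\end{proposition}

\subsection{Words}

To the signed path we attach the word $u=u_0u_1\cdots u_n$ of length $N$ in two letters $a,b$, where $u_0=a$ and, for $i\ge1$,
\[ u_i=a\ \text{ if }k_i=1,\qquad u_i=b\ \text{ if }k_i=-1. \]
Positions in a word are always numbered from $0$. A \emph{run} is a maximal block of consecutive equal letters.

Fix $d\ge3$. A \emph{deletion} removes a block $a^d$ or $b^d$ of consecutive letters. Making deletions for as long as possible leaves a word whose runs are all shorter than $d$. This is the normal form of $u$ in the free product of two cyclic groups of order $d$, so it does not depend on the choices made. We call it the \emph{$d$-reduction} of $u$. For $j\in\Z$, the normal form of $(ab^{-1})^j$ is
\[ R_{d,j}:=\begin{cases}(ab^{d-1})^{j}&\text{if }j\ge0,\\ (ba^{d-1})^{|j|}&\text{if }j<0.\end{cases} \]

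We now read \eqref{rec} as a continued fraction in $G_d$, in the manner of Rosen \cite{Rosen}.

\begin{proposition}\label{criterion}
Let $d\ge3$. Then $d\in\A$ if and only if the $d$-reduction of $u$ is $R_{d,j}$ for some $j\in\Z$.
\end{proposition}

\begin{proof}
Put $z=e^{\pi\sqrt{-1}/d}$ and $c=z+z^{-1}=2\cos(\pi/d)$. By \eqref{rec}, the numbers $Q_i=z^{-i}P_i(z^2)$ satisfy
\[ Q_{-1}=0,\qquad Q_0=1,\qquad Q_i=k_icQ_{i-1}-Q_{i-2}. \]
As $z^2$ is a primitive $d$th root of unity, $d\in\A$ if and only if $Q_n=0$. Let
\[ E_i=\begin{pmatrix}k_ic&-1\\1&0\end{pmatrix}. \]
By induction the top row of $E_1\cdots E_i$ is $(Q_i,-Q_{i-1})$. So $Q_n=0$ exactly when the M\"obius transformation $E_1\cdots E_n$ sends $\infty$ to $0$.

Interpret the letters $a,b$ as the elements \eqref{ab} of $H_d$. Then $E_i$ acts as $u_i$, and $u_0=a$ sends $0$ to $\infty$. Hence $Q_n=0$ if and only if $u$ fixes $\infty$. By Corollary \ref{stab}, this happens if and only if $u$ is a power of $ab^{-1}$ in $\langle a\rangle*\langle b\rangle$.
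\end{proof}

\subsection{Divisibility Conditions}

For $d\in\A$, write $j_d$ for the integer $j$ of Proposition \ref{criterion}. Let $r$ be the number of runs of $u$, and $\beta$ the number of letters $b$ in $u$. Neither $r$ nor $\beta$ depends on $d$, and this allows us to compare different elements of $\A$.

\begin{lemma}\label{conditions}
Suppose that the signed path is mixed, and let $d\in\A$. Then
\begin{itemize}
\item[(i)] $d$ is a proper divisor of $N$;
\item[(ii)] $2|j_d|\le r\le2N/d$;
\item[(iii)] $d$ divides $\beta+j_d$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $j=j_d$.

(i) The word $R_{d,j}$ has length $|j|d$, and each deletion removes $d$ letters. So $d\mid N$, and there are $N/d-|j|$ deletions. If $d=N$, then either $u$ is removed by a single deletion or $u=R_{d,\pm1}$. Since $u$ begins with $a$, it is $a^N$ or $ab^{N-1}$. In neither case is the path mixed.

(ii) The word $R_{d,j}$ has $2|j|$ runs, and a deletion lowers the number of runs by $0$, $1$ or $2$. Thus
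\[ 2|j|\le r\le2|j|+2(N/d-|j|)=2N/d. \]

(iii) Deletions preserve the number of letters $b$ modulo $d$. In $R_{d,j}$ this number is $j(d-1)$ if $j\ge0$, and $-j$ if $j<0$.
\end{proof}

\subsection{Proof of Proposition \ref{structure}}

The first assertion is Lemma \ref{conditions}(i). Put
\[ j=j_{d_0},\qquad\A'=\{d\in\A:j_d=j\},\qquad D=\lcm\A'. \]
Then $d_0\mid D$ and $D\mid N$.

Let $d\in\A\setminus\A'$. By Lemma \ref{conditions}(iii), $\gcd(d,d_0)$ divides the nonzero integer $j_d-j$. Applying Lemma \ref{conditions}(ii) to $d$ and to $d_0$ gives
\[ \gcd(d,d_0)\le|j_d-j|\le r\le2N/d_0=2q. \]
Moreover
\begin{equation}\label{quot}
\frac{d}{\gcd(d,d_0)}=\frac{\lcm(d,d_0)}{d_0}\quad\text{divides }q,
\end{equation}
so $d\le2q^2$.

It remains to show that $D\ne N$. For this we find an integer $\ell$, with $0<\ell<N$, that is divisible by every $d\in\A'$. Note that $0<\beta<N$, and that a deletion does not change the position of any surviving letter modulo $d$.

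\begin{itemize}
\item If $0<\beta+j<N$, take $\ell=\beta+j$ and use Lemma \ref{conditions}(iii).

\item Suppose that $\beta+j\le0$, so $j<0$. For $d\in\A'$, the $d$-reduction $(ba^{d-1})^{|j|}$ contains $|j|\ge\beta$ letters $b$. So no $b$ is deleted, and every $b$ in $u$ stands at a position divisible by $d$. Take $\ell$ to be the position of the first $b$, which is not $0$.

\item Suppose that $\beta+j\ge N$, so $j>0$. For $d\in\A'$, the $d$-reduction $(ab^{d-1})^j$ contains $j\ge N-\beta$ letters $a$. So no $a$ is deleted, and every $a$ in $u$ stands at a position divisible by $d$. As the path is mixed, there is an $a$ at some nonzero position, and we take this position as $\ell$.
\end{itemize}
In each case $D\le\ell<N$. \qed

\section{Counting Roots of Unity}

Let $\tau(N)$ denote the number of divisors of $N$. Our goal is now:

\begin{proposition}\label{count}
For every mixed signed path,
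\[ |X|<\frac N2\qquad\text{and}\qquad|X|\le\frac N3+\tau(N)\,(2N^2)^{1/3}. \]
\end{proposition}

If $\A=\emptyset$ then $|X|=1$, and both bounds hold. So we assume that $\A\ne\emptyset$, and take $d_0,q,D$ from Proposition \ref{structure}. The integer $q$ is odd and at least $3$, and $N/D$ is a divisor of $q$ greater than $1$. There are $D$ roots of unity of order dividing $D$, whence
\begin{equation}\label{split}
|X|\le D+\sum_{d\in\A,\ d\nmid D}\varphi(d).
\end{equation}
Each $d$ in this sum is at most $2q^2$ and at most $N/q$, so $d^3\le2N^2$. Since $D\le N/3$, the second bound of Proposition \ref{count} follows.

As $N$ is odd, for the first bound it is enough to prove $|X|\le N/2$. We treat $q=3$ directly, and for $q\ge5$ separate the cases $N\ge q^5$ and $N<q^5$.

\subsection{The Case $q=3$}

If $N<105$, then $N$ has at most two distinct prime factors, and so $\varphi(N)\ge8N/15$. The set $X$ consists of $N$th roots of unity, none of them primitive. Hence $|X|\le7N/15$.

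Now let $N\ge105$. We have $D=d_0=N/3$. If $d\in\A$ does not divide $D$, then $d=3\gcd(d,d_0)$ by \eqref{quot}, and the greatest common divisor is odd and at most $6$. So $d\in\{3,9,15\}$, and \eqref{split} gives
\[ |X|\le N/3+2+6+8<N/2. \]

\subsection{Large $N$}

Suppose that $q\ge5$ and $N\ge q^5$. The sum in \eqref{split} is at most the sum of the odd positive integers below $2q^2$, which is $q^4\le N/q$. If $q=5$, then $D=N/5$ and $|X|\le2N/5$. If $q\ge7$, then
\[ |X|\le N/3+N/7<N/2. \]

\subsection{Small $N$}

Suppose that $q\ge5$ and $N<q^5$. Every element of $X$ is an $N$th root of unity of order at most $d_0=N/q$. It therefore has the form $e^{2\pi\sqrt{-1}\,x/N}$ with $\gcd(x,N)\ge q$. The following lemma completes the proof of Proposition \ref{count}.

\begin{lemma}\label{sieve}
Let $q\ge5$ and $N<q^5$ be odd positive integers. Then more than half of the residue classes $x$ modulo $N$ satisfy $\gcd(x,N)<q$.
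\end{lemma}

\begin{proof}
Let $\rho$ be the proportion of such classes, and choose an odd $y$ with $5\le y\le q$. Let $\mathcal P$ consist of the odd primes below $y$ and the prime factors of $N$.

For each odd $m<y$, consider the positive integers $mx'$ for which $x'$ has no prime factor in $\mathcal P$. They have density $m^{-1}\prod_{p\in\mathcal P}(1-1/p)$, and they satisfy $\gcd(mx',N)\le m<q$. Different values of $m$ give disjoint sets, because every prime factor of $m$ lies in $\mathcal P$. Hence
\[ \rho\ge s(y)\prod_{p\mid N,\ p\ge y}\Bigl(1-\frac1p\Bigr),\qquad\text{where}\quad s(y):=\prod_{3\le p<y}\Bigl(1-\frac1p\Bigr)\sum_{\substack{m<y\\ m\text{ odd}}}\frac1m. \]

\begin{itemize}
\item If $q=5$, take $y=5$, so that $s(y)=8/9$. Since $N<5^5<5\cdot7\cdot11\cdot13$, at most three primes $p\ge5$ divide $N$. Thus
\[ \rho\ge\frac89\cdot\frac45\cdot\frac67\cdot\frac{10}{11}=\frac{128}{231}>\frac12. \]

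\item If $7\le q\le45$, take $y=7$, so that $s(y)=184/225$. Since
\[ N<45^5=184528125<215656441=7\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29, \]
at most six primes $p\ge7$ divide $N$. Thus
\[ \rho\ge\frac{184}{225}\cdot\frac67\cdot\frac{10}{11}\cdot\frac{12}{13}\cdot\frac{16}{17}\cdot\frac{18}{19}\cdot\frac{22}{23}=\frac{839393280}{1673196525}>\frac12. \]

\item If $q\ge47$, take $y=q$ and put $\Lambda=\log q>3$. Rosser and Schoenfeld \cite[(3.27)]{RS} proved that
\[ \prod_{p\le v}\Bigl(1-\frac1p\Bigr)>\frac{e^{-\gamma}}{\log v}\Bigl(1-\frac1{\log^2v}\Bigr)\qquad(v>1), \]
where $\gamma$ is Euler's constant. Omitting the prime $2$ doubles the product. Also
\[ \sum_{\substack{m<q\\ m\text{ odd}}}\frac1m\ge1+\int_3^q\frac{dv}{2v}>\frac{\Lambda+0.9}{2}. \]
Therefore
\[ s(q)>e^{-\gamma}\Bigl(1+\frac{0.9}{\Lambda}\Bigr)\Bigl(1-\frac1{\Lambda^2}\Bigr)>e^{-\gamma}>0.56. \]
At most four primes $p\ge q$ divide $N$, so $\rho>0.56\,(1-4/47)>1/2$. \qedhere
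\end{itemize}
\end{proof}

\section{Lehmer's Conjecture for Two-bridge Knots}

\subsection{Proof of Theorem \ref{roots}}

A fibred two-bridge knot that is not a torus knot comes from a mixed signed path. By Lemma \ref{cong}, the $2g$ roots of $P$ are distinct and differ from $1$. Proposition \ref{count} gives $|X|<g+\frac12$. So the number of roots of $P$ that are roots of unity is $|X|-1\le g-1$. \qed

\subsection{Proof of Theorem \ref{main}}

A $(2,N)$ torus knot has Alexander polynomial $(t^N+1)/(t+1)$, of Mahler measure $1$. Let $K$ be any other two-bridge knot. If some $|k_i|\ge2$, then $M(\Delta_K)\ge2$ by Proposition \ref{nonmonic}. Otherwise $K$ comes from a mixed signed path, and Propositions \ref{height} and \ref{count} give
\[ M(\Delta_K)=M(P)\ge5^{(N-|X|)/(4N)}>5^{1/8}. \]

Since $\tau(N)=o(N^{1/3})$, the second bound of Proposition \ref{count} gives $|X|\le(\frac13+o(1))N$ as $N\to\infty$, uniformly over mixed signed paths. Hence $M(P)\ge5^{1/6}-\varepsilon$ once $N$ is large enough in terms of $\varepsilon$. There are only finitely many signed paths of smaller length, and the last assertion follows. \qed

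\subsection{Consequences}

For an $n\times n$ integer matrix $A$ with characteristic polynomial $\chi_A$, put $M(A)=M\bigl(z^n\chi_A(z+1/z)\bigr)$, as in \cite{McSm}.

\begin{corollary}\label{matrices}
Let $A$ be a tridiagonal matrix of even order, with zero diagonal and with all entries adjacent to the diagonal equal to $\pm1$. Then $M(A)=1$ if $A$ is symmetric, and $M(A)>5^{1/8}$ otherwise.
\end{corollary}

\begin{proof}
Define a signed path by $k_1=1$ and $k_ik_{i+1}=A_{i,i+1}A_{i+1,i}$. It is mixed exactly when $A$ is not symmetric. The leading principal minors $\chi_i(x)$ of $xI-A$ satisfy $\chi_i=x\chi_{i-1}-k_{i-1}k_i\chi_{i-2}$. Comparison with \eqref{rec} gives
\[ k_1\cdots k_i\,z^i\chi_i(z+1/z)=P_i(z^2). \]
So $M(A)=M(P)$. If the path is not mixed then $P=1+t+\cdots+t^n$, and if it is mixed we apply Propositions \ref{height} and \ref{count}.
\end{proof}

Let $\Sigma_m(K)$ be the $m$-fold cyclic cover of $S^3$ branched over a knot $K$. Silver and Williams \cite{SW1} showed that $m^{-1}\log|\mathrm{Tor}\,H_1(\Sigma_m(K);\Z)|$ tends to $\log M(\Delta_K)$. Theorem \ref{main} therefore gives a uniform growth rate.

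\begin{corollary}
If $K$ is a two-bridge knot other than a torus knot, then
\[ \lim_{m\to\infty}\frac1m\log\bigl|\mathrm{Tor}\,H_1(\Sigma_m(K);\Z)\bigr|>\frac{\log5}{8}. \]
\end{corollary}

\subsection{Examples}

The word $u=ab^5a^9$ has $N=15$ and $g=7$. Its $3$-reduction is $ab^2$ and its $5$-reduction is empty. So $\Phi_3\Phi_5$ divides $P$, and equality holds in Theorem \ref{roots}.

For odd $d\ge3$, the word $u=ab^da^{2d-1}$ has $N=3d$, and its $e$-reduction is empty for every divisor $e>1$ of $d$. Thus $|X|\ge N/3$, and the main term $N/3$ in Proposition \ref{count} cannot be lowered. We make no claim that the constants in Theorem \ref{main} are optimal.

Our argument does not cover two-bridge links of two components, for which $n$ is odd and roots may be repeated. The mixed signed paths $(1,1,-1)$ and $(1,1,-1,1,-1,-1,1)$ give, up to sign,
\[ P=(1+t)^3\qquad\text{and}\qquad P=(1+t)^5(t^2+4t+1). \]
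So neither theorem holds for links as stated, and we leave Lehmer's problem open in that case.

\end{document}
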